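\documentclass[final,1p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{On the regularity and collision patterns of symmetry preserving and symmetry broken dark and antidark soliton solutions of the nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the dark and antidark multisoliton solutions of the defocusing nonlocal nonlinear Schr\"odinger system are free of singularities, for any number of solitons. The solutions with given velocities and phases are bounded, uniformly in the soliton positions, if and only if a finite list of explicit trigonometric polynomials is positive. None of these inequalities can be dropped, so there are singularities that need $m$ solitons for every $m\ge2$. We then settle the count of $2^{2N}\times2^{2N}$ collision patterns suggested for the symmetry broken $2N$ soliton solution. For arbitrary distinct nonzero velocities, every pattern is realized by a globally smooth solution. However, only $O(N^23^{2N})$ patterns can remain smooth when the collisions are well separated, and we list and count these exactly. In the symmetry preserving case all $2^{2N}$ patterns are realized by smooth solutions, and exactly $2N3^{N-1}+2^N$ of them can be smooth for all positions.
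\end{abstract}

\maketitle

\section{Introduction}

In 2013 Ablowitz and Musslimani introduced an integrable nonlocal nonlinear Schr\"odinger (NNLS) equation \cite{AM}. Its defocusing form is
\begin{equation}
iq_t(x,t)=q_{xx}(x,t)-2q(x,t)^2q^*(-x,t),
\label{nnls}
\end{equation}
where $*$ denotes complex conjugation. It is the reduction $r(x,t)=q^*(-x,t)$ of the system
\begin{equation}
iq_t=q_{xx}-2q^2r,\qquad -ir_t=r_{xx}-2r^2q.
\label{akns}
\end{equation}
As in \cite{VSRL}, a solution of (\ref{akns}) is called symmetry preserving if it obeys this reduction, and symmetry broken otherwise.

Li and Xu \cite{LX} applied the $N$-fold Darboux transformation (DT) to a plane wave solution of (\ref{nnls}). They found $2N$ solitons, each of which is a dip (dark) or a hump (antidark), and analysed the cases $N=1,2$. Such solutions also arise from inverse scattering \cite{ALM} and from the KP reduction method \cite{FLAM}. Mixed and rational degenerations of low order, with nonsingularity conditions for the simplest of them or for their asymptotic solitons, were studied in \cite{Xu1,Xu2}. Vishnu Priya, Senthilvelan, Rangarajan and Lakshmanan \cite{VSRL} constructed the symmetry broken $2N$ soliton solution, in which a soliton can be dark in $q$ and antidark in $r$. They classified the sixteen two soliton collisions, plotted some four soliton solutions, and suggested that there may be $2^{2N}\times2^{2N}$ collision patterns in general.

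This count assigns a type to each asymptotic soliton separately. It leaves open whether the solution survives the collisions. The denominator of the solution is complex, and it can vanish at a finite point even though all incoming solitons are smooth. To our knowledge, no necessary and sufficient condition that excludes this for all soliton positions is available for general $N$.

In this work we obtain such a condition for any number $n$ of solitons, even or odd (Theorem \ref{t1}). One only has to evaluate certain smaller tau functions at the centres of their collisions and check that the values are positive. We then show that the count of \cite{VSRL} is correct: for any prescribed nonzero velocities, all $4^n$ patterns occur for globally smooth solutions (Theorem \ref{t2}). For large $n$, however, most patterns need three or more solitons to meet at once, and they blow up when the collisions are pulled apart. A simple rule identifies the other patterns, and we count them exactly. Theorem \ref{t3} gives the corresponding classification for Eq.~(\ref{nnls}) itself.

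The soliton formula and its asymptotics are known in substance, and we include them to fix notation. The tools in the proofs are classical. They are functions with positive real part, the extremal solutions of Markov's moment problem \cite{KN}, and the combination of convex separation with spectral factorization that is familiar from the Kalman--Yakubovich--Popov lemma \cite{Ran}.

The paper is arranged as follows. In Sec.~2 we write the DT solution in terms of a tau function. Sec.~3 contains the asymptotic analysis and Sec.~4 treats binary collisions. In Sec.~5 we prove the regularity criterion. We classify the symmetry broken patterns in Sec.~6 and the symmetry preserving patterns in Sec.~7, and conclude in Sec.~8.

\section{Darboux transformation and tau function of the NNLS equation}

\subsection{The $n$ soliton solution}

Fix $a_1,a_2>0$, $\rho=\sqrt{a_1a_2}$ and angles $0<\theta_1<\dots<\theta_n<\pi$. Put
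\[
\kappa_j=2\rho\sin\theta_j,\quad v_j=2\rho\cos\theta_j,\quad \nu_j=\tan\frac{\theta_j}{2},\quad
B_{jl}=\frac{\nu_j+\nu_l}{|\nu_j-\nu_l|}=\frac{\sin\frac{\theta_j+\theta_l}{2}}{\big|\sin\frac{\theta_j-\theta_l}{2}\big|}.
\]
For $J\subset\{1,\dots,n\}$ define
\begin{equation}
\Theta_J(\zeta)=\sum_{\sigma\in\{\pm1\}^J}\ \prod_{\substack{j,l\in J\\ j<l}}B_{jl}^{(1-\sigma_j\sigma_l)/2}\,\exp\Big(\frac12\sum_{j\in J}\sigma_j\zeta_j\Big),
\label{Theta}
\end{equation}
with $\Theta_\emptyset=1$. We omit the subscript for the full set. The function $\Theta_J$ is even, and it is positive for real $\zeta$.

Besides its velocity $v_j$, soliton $j$ has a \emph{position} $\delta_j\in\R$ and a \emph{phase} $\alpha_j\in(-\pi,\pi)$. With $\xi_j=\kappa_j(x-v_jt)+\delta_j$, the solution is
\begin{equation}
q=a_1e^{2i\rho^2t}\frac{\tau_1}{\tau_0},\qquad r=a_2e^{-2i\rho^2t}\frac{\tau_{-1}}{\tau_0},\qquad \tau_k=\Theta(\xi+i\alpha+2ik\theta).
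\label{sol}
\end{equation}
We exclude $\alpha_j=\pi$, for which soliton $j$ is singular by itself.

To see that (\ref{sol}) solves (\ref{akns}), we use the following standard result \cite[Sec.~3]{FLAM}. Let $\chi_j=p_j^{-1}x_{-1}+p_jx_1+p_j^2x_2$ and $\bar\chi_j=\bar p_j^{-1}x_{-1}+\bar p_jx_1-\bar p_j^2x_2$. For any constants $d_j$, the determinants
\[
f_k=\det\Big(\mathrm{diag}(d_j)+\Big[\frac{(-p_j/\bar p_l)^k}{p_j+\bar p_l}\,e^{\chi_j+\bar\chi_l}\Big]_{j,l=1}^n\Big)
\]
satisfy the Hirota equations
\[
(D_{x_2}-D_{x_1}^2)f_{k+1}\cdot f_k=0,\qquad (\tfrac12D_{x_1}D_{x_{-1}}-1)f_k\cdot f_k=-f_{k+1}f_{k-1}.
\]
Take $p_j=-i\rho e^{i\theta_j}$ and $\bar p_j=p_j^*$, so that $\partial_{x_{-1}}f_k=\rho^{-2}\partial_{x_1}f_k$. Set $x_1=x$, $x_2=-it$, $x_{-1}=0$ and $(d_j\kappa_j)^{-1}=e^{\delta_j+i\alpha_j}\prod_{l\ne j}B_{jl}$. Cauchy's determinant formula shows that $f_k$ equals $\tau_k$ times the exponential of an affine function of $x,t,k$. This factor does not affect the Hirota equations. Hence $(iD_t-D_x^2)\tau_{k+1}\cdot\tau_k=0$ and
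\begin{equation}
qr=\rho^2-\partial_x^2\log\tau_0,
\label{qr}
\end{equation}
and these give (\ref{akns}).

\subsection{$N$th iteration of DT}

For $n=2N$, formula (\ref{sol}) is the solution of \cite{VSRL}. The eigenfunctions used there, at the eigenvalues $\lambda_j=-\rho\cos\theta_j$, are $\psi_j=e^{i\rho^2t}f_j^{(0)}$ and $\phi_j=(\rho/a_1)e^{-i\rho^2t}f_j^{(1)}$, where
\[
f_j^{(l)}=\gamma_je^{-il\theta_j}e^{\kappa_j(x-v_jt)/2}+e^{il\theta_j}e^{-\kappa_j(x-v_jt)/2}.
\]
The Darboux matrix $G(\lambda)=\lambda^N+G_1\lambda^{N-1}+\dots$ annihilates $(\psi_j,\phi_j)^T$ at $\lambda_j$, and the new field is $q[N]=a_1e^{2i\rho^2t}-2(G_1)_{12}$. Put $\lambda=-\rho(z+z^{-1})/2$ and expand
\[
G_{11}(\lambda)+(\rho/a_1)e^{-2i\rho^2t}z\,G_{12}(\lambda)=\sum_{l=-N}^NF_lz^l .
\]
Then $\sum_lF_lf_j^{(l)}=0$ for all $j$, and $q[N]=a_1e^{2i\rho^2t}F_N/F_{-N}$. By Cramer's rule $F_N/F_{-N}=C_{-N}/C_{1-N}$, where $C_m=\det[f_j^{(l)}]_{m\le l<m+2N}$. We expand $C_m$ into Vandermonde determinants and set
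\begin{equation}
(-1)^{j-1}\gamma_j=e^{\delta_j+i(\alpha_j+\theta_j)}.
\label{gamma}
\end{equation}
This gives $C_m=\mathrm{const}\cdot\tau_{1-N-m}$, with a constant independent of $m$. So $q[N]$ is the field $q$ in (\ref{sol}), and the first equation of (\ref{akns}) determines the second field.

\subsection{Zeros of the tau function}

We call the solution \emph{regular} if $\tau_0$ has no zero in $\R^2$. If $\tau_0(x_0,t_0)=0$, then by (\ref{qr}) the product $qr$ has a double pole at $x_0$ at time $t_0$, and the solution blows up. The zeros are described by an interpolation problem.

\begin{lemma}\label{l1}
Let $J=\{j_1<\dots<j_m\}$. Then $\Theta_J(\zeta)=0$ if and only if there is a polynomial $P\ne0$ of degree less than $m$ such that
\begin{equation}
P(\nu_{j_l})=(-1)^le^{\zeta_{j_l}}P(-\nu_{j_l}),\qquad l=1,\dots,m.
\label{interp}
\end{equation}
\end{lemma}

\begin{proof}
Relabel so that $j_l=l$. The determinant of the linear system (\ref{interp}) is
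\begin{equation}
\det\big[\nu_l^{k-1}+(-1)^{l-1}e^{\zeta_l}(-\nu_l)^{k-1}\big]_{l,k=1}^m=\prod_{j<l}(\nu_l-\nu_j)\;e^{\frac12\sum\zeta_l}\,\Theta_J(\zeta).
\label{det}
\end{equation}
To check this, expand the left side by rows into Vandermonde determinants with nodes $\pm\nu_l$. Reversing the sign of the $l$th node changes the sign of the Vandermonde product by $(-1)^{l-1}$, which cancels the prefactor. Each pair of nodes of opposite signs contributes an extra factor $B_{jl}$.
\end{proof}

\section{Asymptotic analysis}

For real $\xi$ and $\alpha$ let $\Phi_J(\xi;\alpha)=\Theta_J(\xi+i\alpha)/\Theta_J(\xi)$. This is a weighted average of the numbers $e^{\frac i2\sum\sigma_j\alpha_j}$. Therefore
\begin{equation}
|\Phi|\le1,\qquad |\Phi(\xi;\alpha)-\Phi(\xi;\alpha')|\le\tfrac12\sum_j|\alpha_j-\alpha_j'|,\qquad \frac{|q|}{a_1},\ \frac{|r|}{a_2}\le\frac1{|\Phi(\xi;\alpha)|}.
\label{lip}
\end{equation}
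Suppose that $\xi_l\to\sigma_l\infty$ for $l\notin J$, while $\xi_j$ stays bounded for $j\in J$. The dominant terms of (\ref{Theta}) give
\begin{equation}
\Phi(\xi;\alpha)-e^{\frac i2\sum_{l\notin J}\sigma_l\alpha_l}\,\Phi_J(\eta;\alpha)\to0,\qquad \eta_j=\xi_j-\sum_{l\notin J}\sigma_l\log B_{jl},
\label{limit}
\end{equation}
together with all $\xi$-derivatives. Every sequence in $\R^n$ has a subsequence of this kind for some $J$.

The velocities are distinct, so at most one $\xi_j$ stays bounded when $(x,t)\to\infty$. Moreover $\Theta_{\{j\}}=2\cosh(\zeta_j/2)$ does not vanish for $|\mathrm{Im}\,\zeta_j|<\pi$. Thus $|\Phi|$ is bounded below outside a compact subset of the $(x,t)$ plane. With (\ref{lip}) we obtain the following.

\begin{lemma}\label{l2}
The zeros of $\tau_0$ lie in a compact set. A regular solution is bounded, and it stays regular under sufficiently small changes of $\alpha$.
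\end{lemma}

In the frame of soliton $j$, as $t\to\pm\infty$, Eq.~(\ref{limit}) gives
\begin{equation}
\frac{|q|^2}{a_1^2}\to1-\frac{2\sin\theta_j\sin(\theta_j+\alpha_j)}{\cosh\eta_j^\pm+\cos\alpha_j},\qquad
\frac{|r|^2}{a_2^2}\to1-\frac{2\sin\theta_j\sin(\theta_j-\alpha_j)}{\cosh\eta_j^\pm+\cos\alpha_j},
\label{asym}
\end{equation}
where $\eta_j^\pm=\xi_j\mp\sum_{l\ne j}\sgn(l-j)\log B_{jl}$. Soliton $j$ is therefore dark (D) in $q$ if $\sin(\theta_j+\alpha_j)>0$, and antidark (A) if this is negative. The sign of $\sin(\theta_j-\alpha_j)$ decides its form in $r$ in the same way. For $n=2$ these conditions, together with (\ref{gamma}), reproduce Table~1 of \cite{VSRL}.

The \emph{type} of a soliton is a pair of letters, the first for $q$ and the second for $r$. The types DA and AD are called \emph{mixed}. A \emph{pattern} assigns a type to each of the $n$ solitons. The types are listed in Table~\ref{tab1}. A soliton at rest cannot be mixed, so we assume $v_j\ne0$ whenever we discuss patterns.

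\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Parametric condition & Type for $v_j>0$ & Type for $v_j<0$\\
\hline
$|\alpha_j|<\omega_j$ & DD & DD\\
$\omega_j<\alpha_j<\pi-\omega_j$ & DA & AD\\
$\omega_j<-\alpha_j<\pi-\omega_j$ & AD & DA\\
$|\alpha_j|>\pi-\omega_j$ & AA & AA\\
\hline
\end{tabular}
\caption{Asymptotic types of soliton $j$. Here $\omega_j=\min(\theta_j,\pi-\theta_j)$.}
\label{tab1}
\end{table}

\section{Collision dynamics of two solitons}

Put $s_j=\tan(\alpha_j/2)$ and let $j<l$. Since $(B_{jl}+1)/(B_{jl}-1)=\nu_l/\nu_j$, the function $\Theta_{\{j,l\}}$ vanishes exactly when
\[
\tanh(\zeta_j/2)=K\coth(\zeta_l/2),\qquad K=\nu_l/\nu_j>1 .
\]
Let $\zeta=\xi+i\alpha$ with $\xi$ real. The left side runs over the circular arc from $-1$ to $1$ through $is_j$. The right side runs over the circular arc from $-K$ to $K$ through $-iK/s_l$.

If $s_js_l\ge0$, the arcs are disjoint. If $s_js_l<0$, they lie in the same half plane, on circles centred on the imaginary axis. They are then disjoint when $|s_j|<K/|s_l|$, and they cross transversally at two points when $|s_j|>K/|s_l|$. Hence there is no zero if
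\begin{equation}
\nu_l+\nu_js_js_l>0 .
\label{pair}
\end{equation}
If the left side of (\ref{pair}) is negative, we call the pair \emph{singular}. In that case the map $\xi\mapsto\Theta_{\{j,l\}}(\xi+i\alpha)$ from $\R^2$ to $\mathbb C$ has two nondegenerate zeros.

We say that the collision of solitons $j$ and $l$ is \emph{$M$-separated} if all the other $|\xi_m|$ are at least $M$ at the point $(x,t)$ where $\xi_j=\xi_l=0$.

\begin{proposition}\label{p1}
For given $\theta$ and $\alpha$ there is an $M$ with the following properties.

(i) If all pairs satisfy (\ref{pair}) and all collisions are $M$-separated, the solution is regular.

(ii) If the collision of some singular pair is $M$-separated, the solution blows up.
\end{proposition}

\begin{proof}
(i) Otherwise there are zeros of $\tau_0$ for a sequence of positions with $M\to\infty$. Pass to a subsequence as in (\ref{limit}). If two of the $\xi_j$ stay bounded, the zeros stay within a bounded distance of that collision, and all the other $\xi_m$ diverge. So (\ref{limit}) gives a zero of some $\Theta_J$ with $|J|\le2$, which is impossible.

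(ii) The convergence in (\ref{limit}) holds with derivatives, so the nondegenerate zeros of the pair persist for large $M$.
\end{proof}

\section{Regularity of the $n$ dark and antidark soliton solution}

\subsection{The criterion}

Define the real numbers
\begin{equation}
T_J(\alpha)=\Theta_J(i\alpha)=\sum_{\sigma\in\{\pm1\}^J}\ \prod_{\substack{j,l\in J\\j<l}}B_{jl}^{(1-\sigma_j\sigma_l)/2}\,\cos\Big(\frac12\sum_{j\in J}\sigma_j\alpha_j\Big).
\label{TJ}
\end{equation}
We call $J=\{j_1<\dots<j_m\}$ \emph{alternating} if $m\ge2$ and $\alpha_{j_l}\alpha_{j_{l+1}}<0$ for all $l<m$.

Let $\mathcal H$ be the set of functions
\begin{equation}
h(\nu)=\frac2\pi\int_0^\infty\frac{\nu\,g(y)}{\nu^2+y^2}\,dy,\qquad \nu>0,
\label{h}
\end{equation}
with $g$ measurable and $0\le g\le\pi$. By Poisson's formula, these are the restrictions to the positive axis of the harmonic functions on the right half plane with values in $[0,\pi]$. Let
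\begin{equation}
\Omega=\{\alpha:\ \text{there is } h\in\mathcal H \text{ with } h(\nu_j)-\pi<\alpha_j<h(\nu_j)\text{ for all }j\}.
\label{Omega}
\end{equation}
The set of vectors $(h(\nu_j))_j$ is convex, and it is compact by weak-$*$ compactness. So $\Omega$ is open and convex, and $\overline\Omega$ is given by (\ref{Omega}) with weak inequalities. Also $0\in\Omega$, and the substitution $h\to\pi-h$ shows that $\Omega=-\Omega$. We write $\Omega_J$ for the same set formed with the solitons in $J$. It is the projection of $\Omega$ onto those coordinates.

\begin{theorem}\label{t1}
Fix $\theta$ and $\alpha\in(-\pi,\pi)^n$. The following are equivalent.

(a) The solution (\ref{sol}) is regular for all positions $\delta\in\R^n$, and $|q|+|r|$ has a bound independent of $x$, $t$ and $\delta$.

(b) $T_J(\alpha)>0$ for every alternating set $J$.

(c) $\alpha\in\Omega$.

If $\alpha\notin\overline\Omega$, and in particular if some $T_J(\alpha)$ is negative, the solution blows up for some positions.
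\end{theorem}

\subsection{Derivation of the criterion}

Let $\mathcal P$ be the class of functions $W$ holomorphic in $\re\nu>0$ with $\re W\ge0$. If $W\not\equiv0$, then $W$ has no zeros and $h=\arg W+\pi/2$ belongs to $\mathcal H$. Every $h\in\mathcal H$ arises in this way, by exponentiating a holomorphic function with imaginary part $h-\pi/2$. We have
\begin{equation}
\re\big(e^{-i\alpha_j}W(\nu_j)\big)=|W(\nu_j)|\sin\big(h(\nu_j)-\alpha_j\big).
\label{Wh}
\end{equation}
Since $-\pi<h(\nu_j)-\alpha_j<2\pi$, this is nonnegative exactly when $h(\nu_j)-\pi\le\alpha_j\le h(\nu_j)$.

\medskip\noindent{\bf Step 1: (c) implies (a) and (b).}
Suppose that $\Theta(\xi+i\alpha)=0$ for some real $\xi$. Then also $\Theta(\xi-i\alpha)=0$, and Lemma \ref{l1} gives a polynomial $P\neq0$ with
\begin{equation}
P(\nu_j)=(-1)^je^{\xi_j-i\alpha_j}P(-\nu_j),\qquad \deg P<n .
\label{Pj}
\end{equation}
Consider the rational function
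\begin{equation}
R(\nu)=\frac{P(\nu)P(-\nu^*)^*}{\prod_l(\nu_l^2-\nu^2)}=\sum_j\Big(\frac{c_j}{\nu_j-\nu}+\frac{c_j^*}{\nu_j+\nu}\Big).
\label{R}
\end{equation}
It is nonnegative on the imaginary axis and is $O(\nu^{-2})$ at infinity. The product $\prod_{l\ne j}(\nu_l^2-\nu_j^2)$ has sign $(-1)^{j-1}$, so (\ref{Pj}) gives
\begin{equation}
c_j=-m_je^{-i\alpha_j},\qquad m_j=\frac{e^{\xi_j}|P(-\nu_j)|^2}{2\nu_j\prod_{l\ne j}|\nu_l^2-\nu_j^2|}\ge0 .
\label{cj}
\end{equation}
Let $W\in\mathcal P$ be bounded and holomorphic up to the imaginary axis. The residue theorem gives $\sum_jc_jW(\nu_j)=\frac1{2\pi}\int_\R R(iy)W(iy)\,dy$, and therefore
\begin{equation}
\sum_jm_j\re\big(e^{-i\alpha_j}W(\nu_j)\big)\le0 .
\label{ineq}
\end{equation}
This extends to every $W\in\mathcal P$, because $W$ is the limit of $W(\nu+\epsilon)/(1+\epsilon W(\nu+\epsilon))$ as $\epsilon\to0^+$.

If $\alpha\in\Omega$, we can choose $W$ so that all the numbers (\ref{Wh}) are positive. Then every $m_j$ vanishes. So $P$ vanishes at the $2n$ points $\pm\nu_j$, which is a contradiction.

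The same argument applies to each subset $J$. Hence no $\Theta_J(\xi+i\alpha)$ has a zero with $\xi$ real. By (\ref{limit}), $|\Phi(\xi;\alpha)|$ is bounded below on $\R^n$, and (a) follows from (\ref{lip}). Moreover $T_J$ has no zero on the convex set $\Omega_J$ and is positive at the origin. Thus
\begin{equation}
T_J>0\ \text{ on }\Omega_J\qquad\text{for every }J.
\label{Tpos}
\end{equation}
This gives (b). It also shows that $T_J(\alpha)<0$ implies $\alpha\notin\overline\Omega$.

\medskip\noindent{\bf Step 2: blow-up for $\alpha\notin\overline\Omega$.}
Let $\mathcal K\subset\R^n$ be the convex cone of the vectors $\big(\re(e^{-i\alpha_j}W(\nu_j))\big)_j$ with $W\in\mathcal P$. By (\ref{Wh}), only $W\equiv0$ gives a vector in $[0,\infty)^n$. The family $\{W\in\mathcal P:|W(1)|=1\}$ is compact by Montel's theorem. Its image avoids the origin and generates $\mathcal K$, so $\mathcal K$ is closed.

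We can therefore separate $\mathcal K$ strictly from the simplex spanned by the coordinate vectors. This gives numbers $m_j>0$ for which (\ref{ineq}) holds for all $W\in\mathcal P$. Put $c_j=-m_je^{-i\alpha_j}$ and define $R$ by the sum in (\ref{R}). The choice $W=1/(\nu-iy)$ in (\ref{ineq}) shows that $R(iy)\ge0$ for all real $y$.

It follows that $R(iy)\prod_l(\nu_l^2+y^2)$ is a nonnegative polynomial in $y$ of degree at most $2n-1$. So it equals $|P(iy)|^2$ for some $P$ of degree less than $n$, and both equalities in (\ref{R}) hold. The residue at $\nu_j$ shows that $P(\nu_j)P(-\nu_j)^*$ is a positive multiple of $(-1)^je^{-i\alpha_j}$. Hence (\ref{Pj}) holds for some real $\xi$, and $\Theta(\xi+i\alpha)=0$. The solution with $\delta=\xi$ blows up at $x=t=0$.

\medskip\noindent{\bf Step 3: if $\alpha\in\partial\Omega\cap(-\pi,\pi)^n$, then $T_J(\alpha)=0$ for some alternating $J$.}
Choose any $h$, with density $g$, that satisfies the weak form of (\ref{Omega}). Choose $\mu\ne0$ such that $\alpha$ maximizes $\sum\mu_j\alpha_j$ on $\overline\Omega$. Maximality gives
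\begin{equation}
\alpha_j=h(\nu_j)\ \text{ if }\mu_j>0,\qquad \alpha_j=h(\nu_j)-\pi\ \text{ if }\mu_j<0 .
\label{tight}
\end{equation}
It also forces, almost everywhere, $g=\pi$ where $\varphi>0$ and $g=0$ where $\varphi<0$. Here
\[
\varphi(y)=\sum_j\frac{\mu_j\nu_j}{\nu_j^2+y^2}.
\]
Let $y_1<\dots<y_k$ be the points of $(0,\infty)$ where $\varphi$ changes sign, and let $\varepsilon$ be the sign of $\varphi$ for small $y>0$.

Suppose that $\mu$ has $m$ nonzero entries, with $k'$ changes of sign. As a rational function of $y^2$, $\varphi$ has at most $m-1$ finite zeros. There is a zero between any two neighbouring poles whose coefficients have the same sign, and there are $m-1-k'$ such intervals. Hence $k\le k'$. If $k=k'$, all zeros are accounted for. There is then none between the rightmost pole and $y^2=0$, inclusive of $0$, so $\varepsilon$ is the sign of the first nonzero $\mu_j$. Whether $k=k'$ or $k<k'$, we can therefore select $J=\{j_1<\dots<j_{k+1}\}$ with
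\[
\sgn\mu_{j_l}=(-1)^{l-1}\varepsilon .
\]

If $k=0$, then $h\equiv\pi$ or $h\equiv0$, and (\ref{tight}) gives $\alpha_{j_1}=\varepsilon\pi$, which is excluded. So $k\ge1$ and $0<h<\pi$. By (\ref{tight}), $\alpha_{j_l}$ has the sign of $\mu_{j_l}$, and $J$ is alternating. Integrating the step function $g$ in (\ref{h}), we find
\begin{equation}
e^{ih(\nu)}=-\varepsilon\frac{P(\nu)}{P(-\nu)},\qquad P(\nu)=\prod_{l=1}^k\big(\nu+i\varepsilon(-1)^{l-1}y_l\big).
\label{step}
\end{equation}
Together with (\ref{tight}) this gives $P(\nu_{j_l})=(-1)^le^{i\alpha_{j_l}}P(-\nu_{j_l})$. By Lemma \ref{l1}, $T_J(\alpha)=0$.

\medskip\noindent{\bf Step 4: (a) implies (c).}
By Step 2 we need only exclude $\alpha\in\partial\Omega$. Take $J$ from Step 3. Put $\delta_l=L$ for $l\notin J$ and $\delta_j=\sum_{l\notin J}\log B_{jl}$ for $j\in J$. As $L\to\infty$, by (\ref{limit}), $qr$ tends to the same product for the solution formed by the solitons in $J$ with zero positions, wherever that solution is finite. This limit has a pole at the origin, because $T_J(\alpha)=0$. So there is no uniform bound.

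\medskip\noindent{\bf Step 5: (b) implies (c).}
Suppose that $\alpha\notin\Omega$, and choose a minimal $J$ such that the restriction of $\alpha$ to $J$ is not in $\Omega_J$. Since $\Omega_{\{j\}}=(-\pi,\pi)$, we have $|J|\ge2$. Fix $j\in J$, and let $\alpha(\beta)$ be this restriction with $\alpha_j$ replaced by $\beta$.

Then $\alpha(0)\in\Omega_J$. Indeed, a function $h$ that works for $J\setminus\{j\}$ can be replaced by $(1-\epsilon)h+\epsilon\pi/2$, which has values in $(0,\pi)$. So there is a $\beta_0$ of the same sign as $\alpha_j$, with $0<|\beta_0|\le|\alpha_j|$ and $\alpha(\beta_0)\in\partial\Omega_J$. Step 3 gives an alternating $J'\subset J$ with $T_{J'}(\alpha(\beta_0))=0$.

If $J'\ne J$, then $\alpha(0)$ and $\alpha(\alpha_j)$ both restrict to points of $\Omega_{J'}$. By convexity so does $\alpha(\beta_0)$, which contradicts (\ref{Tpos}). Hence $J'=J$, and $J$ is alternating for $\alpha$. Finally, $T_J(\alpha(\beta))/\cos(\beta/2)$ is an affine function of $\tan(\beta/2)$. It is positive at $\beta=0$ and zero at $\beta_0$. Thus $T_J(\alpha)\le0$, and (b) fails. This proves Theorem \ref{t1}. \qed

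\subsection{Special cases}

The choice $h(\nu)=2\arctan(1/\nu)$, for which $g=\pi$ on $(0,1)$ and $g=0$ elsewhere, gives $h(\nu_j)=\pi-\theta_j$. So a solution whose solitons are all dark in $q$ is regular for all positions. The same holds if they are all dark in $r$, since $\Omega=-\Omega$. It also holds if no two phases have opposite signs, because then there is no alternating set.

For two solitons, $T_J>0$ is the inequality (\ref{pair}). For three solitons, Eq.~(\ref{det}) turns $T_{\{1,2,3\}}>0$ into
\begin{equation}
\nu_2(\nu_3^2-\nu_1^2)+\nu_1(\nu_3^2-\nu_2^2)s_1s_2+\nu_3(\nu_2^2-\nu_1^2)s_2s_3>0 .
\label{triple}
\end{equation}
For example, take $\nu_1:\nu_2:\nu_3=1:2:4$ and $s=(\frac32,-1,\frac32)$. Every pair satisfies (\ref{pair}), but the left side of (\ref{triple}) is negative. These three solitons pass through well separated collisions smoothly, yet they blow up for some other positions.

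This happens at every order. Given $J=\{j_1<\dots<j_m\}$ with $m\ge2$, take a $g$ with values $0$ and $\pi$ that starts at $\pi$ and has exactly $m-1$ jumps. Put $\alpha_{j_l}=h(\nu_{j_l})$ for odd $l$ and $\alpha_{j_l}=h(\nu_{j_l})-\pi$ for even $l$, and let the other phases be zero. Then $T_J=0$ by (\ref{step}) and Lemma \ref{l1}.

For a proper subset $J'$ of $J$ the phases lie in $\overline{\Omega_{J'}}$. They are not on its boundary, since Step 3 would then allow $g$ at most $|J'|-1<m-1$ jumps. So $T_{J'}>0$. By the affine dependence used in Step 5, a small increase of $\alpha_{j_1}$ makes $T_J$ negative and keeps these other inequalities. Thus no set $J$ can be dropped from (b).

\section{Collision patterns of symmetry broken solutions}

By Table \ref{tab1}, the type and the direction of a mixed soliton fix the sign of its phase. We call this sign its \emph{polarity}. It is $+$ for a right moving DA or a left moving AD soliton, and $-$ in the other two cases. A soliton is \emph{overtaken} if some faster AA soliton moves in the same direction. A pattern is \emph{admissible} if all its overtaken mixed solitons have the same polarity.

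\begin{theorem}\label{t2}
Prescribe $n$ distinct nonzero velocities in $(-2\rho,2\rho)$, of which $n_+$ are positive and $n_-$ are negative.

(i) Every admissible pattern is realized by phases in $\Omega$, so by solutions that are regular for all positions.

(ii) Any phases with an inadmissible pattern contain a singular pair. The solution then blows up whenever its collisions are sufficiently separated.

(iii) The number of admissible patterns is
\begin{equation}
2A_{n_+}A_{n_-}-E_{n_+}E_{n_-},\qquad A_k=(k+3)3^{k-1},\quad E_k=2\cdot3^k-2^k .
\label{count}
\end{equation}
It is at most $(n+6)^23^n/18$.

(iv) Each of the $4^n$ patterns, admissible or not, is realized by a regular solution with the prescribed velocities.
\end{theorem}

\subsection{Admissible and inadmissible patterns}

\begin{proof}[Proof of (i)]
The map $\alpha\to-\alpha$ preserves $\Omega$ and reverses all polarities. So we may assume that the overtaken mixed solitons have polarity $+$. The right moving solitons have $\nu_j<1$ and the left moving ones have $\nu_j>1$. On each side the speed decreases as $\nu_j$ approaches $1$. We can therefore choose $0<b_-<1<b_+$, different from all $\nu_j$, so that $b_-<\nu_j<b_+$ holds exactly for the solitons that are AA or overtaken. Put
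\begin{equation}
h(\nu)=2\arctan\frac{k_1\nu}{\nu^2+k_2},\qquad k_1=\frac{b_+^2-b_-^2}{1-b_-^2},\qquad k_2=\frac{b_-^2(b_+^2-1)}{1-b_-^2}.
\label{hab}
\end{equation}
This is (\ref{h}) with $g=\pi$ on $(y_1,y_2)$ and $g=0$ elsewhere, where $y_2-y_1=k_1$ and $y_1y_2=k_2$. A direct comparison gives
\[
\sgn\big(h(\nu_j)-(\pi-\theta_j)\big)=\sgn(\nu_j-b_-),\qquad \sgn\big(h(\nu_j)-\theta_j\big)=\sgn(b_+-\nu_j).
\]

For $b_-<\nu_j<b_+$ we thus have $h(\nu_j)>\pi-\omega_j$. The interval $(h(\nu_j)-\pi,h(\nu_j))$ then contains phases of type DD, of type AA, and of the mixed type with polarity $+$. For the other $j$ we have $\omega_j<h(\nu_j)<\pi-\omega_j$. The interval then contains phases of type DD and of both mixed types. In each case it contains a phase of the required type.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $u_j=\tan(\omega_j/2)=\min(\nu_j,1/\nu_j)$. A mixed soliton has $|s_j|>u_j$ and an AA soliton has $|s_j|>1/u_j$. A pair with phases of opposite signs is singular when $|s_js_l|>K_{jl}$, where $K_{jl}=\max(\nu_j/\nu_l,\nu_l/\nu_j)$.

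We always have $K_{jl}\le1/(u_ju_l)$. So two AA solitons with phases of opposite signs form a singular pair. If $j$ and $l$ move in the same direction and $j$ is faster, then $K_{jl}=u_l/u_j$. So an AA soliton $j$ and a mixed soliton $l$ that it overtakes also form a singular pair if their phases have opposite signs.

If there is no singular pair, all AA solitons therefore have phases of one sign, and every overtaken mixed soliton has that polarity. The pattern is then admissible. The statement about blow-up follows from Proposition \ref{p1}(ii).
\end{proof}

\begin{proof}[Proof of (iii)]
List $k$ solitons of one direction by decreasing speed. There are $3^k$ assignments of types without AA. If the first AA is in place $m$, there are $3^{m-1}$ choices before it. After it there are $3^{k-m}$ choices if one specified polarity is allowed, and $2^{k-m}$ choices if no mixed soliton is allowed. Summing over $m$ gives $A_k$ and $E_k$, respectively. Inclusion and exclusion over the two polarities gives (\ref{count}). The bound follows from $(n_++3)(n_-+3)\le(n+6)^2/4$.
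\end{proof}

\subsection{Realization of all patterns}

By part (ii), an inadmissible pattern can be regular only if other solitons shield the collision of a singular pair. We find such solutions near the boundary of the region where all solitons are dark in $q$.

\begin{lemma}\label{l3}
Let $-\theta_j\le\alpha_j\le\pi-\theta_j$ for all $j$, with both inequalities strict for at least one $j$. Then the solution is regular for almost every $\delta\in\R^n$.
\end{lemma}

\begin{proof}
Suppose that $\Theta(\xi+i\alpha)=0$, and take $P$, $R$, $c_j$ and $m_j$ from (\ref{Pj})--(\ref{cj}). Let
\[
W(\nu)=-i\,\frac{\nu+i}{\nu-i}=-i+\frac2{\nu-i},
\]
for which $h(\nu_j)=\pi-\theta_j$. Since $R=O(\nu^{-2})$, the sum $\sum c_j$ is real. Hence $\re\sum c_jW(\nu_j)=R(i)$. By (\ref{Wh}) this reads
\[
\frac{|P(i)|^2}{\prod_l(1+\nu_l^2)}+\sum_jm_j|W(\nu_j)|\sin(\theta_j+\alpha_j)=0 .
\]
All terms are nonnegative, so all vanish. Thus $P=(\nu-i)P_1$ with $\deg P_1\le n-2$, and $P_1(\pm\nu_j)=0$ at every index with strict inequalities.

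At the other indices $e^{-i\alpha_j}=\pm e^{i\theta_j}$. Since $(\nu_j+i)/(\nu_j-i)=-e^{-i\theta_j}$, Eq.~(\ref{Pj}) becomes $P_1(\nu_j)=\pm e^{\xi_j}P_1(-\nu_j)$. All these linear conditions on $P_1$ are real. Taking the real or the imaginary part of the coefficients, we may assume that $P_1$ is real and nonzero.

Let $S$ be the set of all $j$ with $P_1(\pm\nu_j)=0$, and let $d=|S|\ge1$. Then $P_1=P_2\prod_{j\in S}(\nu^2-\nu_j^2)$ with $\deg P_2\le n-2-2d$, and
\[
\xi_l=\log\big|P_2(\nu_l)/P_2(-\nu_l)\big|\qquad(l\notin S).
\]
So $\xi$ is a smooth function of $P_2$, taken up to a real factor, and of the $d$ coordinates $\xi_j$ with $j\in S$. These are $n-2-d\le n-3$ real parameters.

The positions that give a zero at some $(x,t)$ have the form $\delta_j=\xi_j-\kappa_j(x-v_jt)$. They lie in finitely many smooth images of manifolds of dimension at most $n-1$. Such a set has measure zero.
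\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(iv)]
The pattern consisting only of AA solitons is admissible. In any other pattern some soliton is dark in $q$ or in $r$. The map $\alpha\to-\alpha$ conjugates $\tau_0$ and exchanges the two letters of each type. So we may assume that some soliton is dark in $q$.

If soliton $j$ is to be DD or DA, choose a phase of that type. It lies inside $(-\theta_j,\pi-\theta_j)$. If it is to be AD or AA, choose the endpoint of this interval at which $\sin(\theta_j-\alpha_j)$ has the required sign. This is possible because the values at the two endpoints are $\pm\sin2\theta_j\ne0$.

Lemma \ref{l3} gives positions for which the solution is regular. Now move each endpoint phase slightly out of its interval. This produces the required pattern, and the solution stays regular by Lemma \ref{l2}.
\end{proof}

In this construction the humps in one of the two fields have small height. We do not determine how large they can be for an inadmissible pattern.

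\section{Symmetry preserving $2N$ dark and antidark soliton solution}

Let $n=2N$ and write $j'=2N+1-j$. We impose
\begin{equation}
a_1=a_2=\rho,\qquad \theta_{j'}=\pi-\theta_j,\qquad \alpha_{j'}=\alpha_j,\qquad \delta_{j'}=-\delta_j .
\label{sym}
\end{equation}
Then $\nu_{j'}=1/\nu_j$, $B_{j'l'}=B_{jl}$ and $\xi_{j'}(-x,t)=-\xi_j(x,t)$. The function $\Theta$ is even and real, and a shift of all $2N$ arguments by $2\pi i$ leaves it unchanged. Hence $\tau_k^*(-x,t)=\tau_{-k}(x,t)$. So $r(x,t)=q^*(-x,t)$, and $q$ solves Eq.~(\ref{nnls}).

Solitons $1,\dots,N$ move to the right. The type of soliton $j'$ is that of soliton $j$ with its letters exchanged, and a mixed soliton has the same polarity as its partner. There are thus $4^N$ symmetric patterns. They correspond to the $2^{2N}$ ways of declaring each soliton of $q$ dark or antidark.

\begin{theorem}\label{t3}
Prescribe $N$ distinct speeds in $(0,2\rho)$.

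(i) Exactly $2N3^{N-1}+2^N$ symmetric patterns are admissible. Each of them is realized by symmetric phases for which the solution of (\ref{nnls}) is regular for all positions.

(ii) For any symmetric phases with an inadmissible pattern, the solution of (\ref{nnls}) blows up for a nonempty open set of symmetric positions.

(iii) Each of the $2^{2N}$ patterns is realized by a bounded smooth solution of (\ref{nnls}) on $\R^2$ with the prescribed speeds.
\end{theorem}

\begin{proof}
(i) A symmetric pattern is admissible exactly when its right moving half is. By (\ref{count}) with $n_+=N$ and $n_-=0$, the number of these is $2A_N-E_N=2N3^{N-1}+2^N$. In (\ref{hab}) we may take $b_+=1/b_-$. Then $k_2=1$ and $h(1/\nu)=h(\nu)$. So the phases chosen for the right moving solitons also satisfy (\ref{Omega}) for their partners.

(ii) By Theorem \ref{t2}(ii), two right moving solitons form a singular pair. Put $\delta_j=-\kappa_jL$ for these two and $\delta_j=-2\kappa_jL$ for the other $j\le N$, and extend by (\ref{sym}). The pair collides at $(x,t)=(L,0)$, where all the other $|\xi_m|$ tend to infinity with $L$. Proposition \ref{p1}(ii) applies for large $L$, and also to all nearby positions.

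(iii) If no right moving soliton is dark in $q$, all mixed solitons have polarity $-$, and (i) applies. Otherwise apply the construction in the proof of Theorem \ref{t2}(iv) to the $N$ right moving solitons alone, omitting the final perturbation. This gives phases $\alpha_j\in[-\theta_j,\pi-\theta_j]$ and positions $\hat\delta_j$ for which the $N$ soliton solution is regular. Put
\[
\delta_j=\hat\delta_j-\kappa_jL+\sum_{l=1}^N\log B_{jl'}\qquad(j\le N),
\]
and extend the phases and positions by (\ref{sym}).

For $j,l\le N$ we have $-\nu_j\le s_j\le1/\nu_j$ and $\nu_j<1$, so
\[
-s_js_{l'}=-s_js_l\le\max(\nu_j/\nu_l,\nu_l/\nu_j)<\frac1{\nu_j\nu_l}=\frac{\nu_{l'}}{\nu_j}.
\]
Thus every pair of solitons moving in opposite directions satisfies (\ref{pair}).

We claim that the $2N$ soliton solution is regular for large $L$. Otherwise there are zeros $(x,t)$ of $\tau_0$ for a sequence $L\to\infty$, and by symmetry we may take $x\ge0$. Pass to a subsequence as in (\ref{limit}), and let $J$ be the set of indices for which $\xi_j$ stays bounded. There are three cases.

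If $J$ contains two left moving solitons, then $x+L$ is bounded, which contradicts $x\ge0$.

If $J$ contains two right moving solitons, then $x-L$ and $t$ are bounded. So $J=\{1,\dots,N\}$, and all $\xi_{l'}$ tend to $+\infty$. Then (\ref{limit}) gives a zero of the $N$ soliton tau function with positions $\hat\delta$, which is a contradiction.

In the remaining case $J$ contains at most one soliton of each direction. Then $\Theta_J$ has no zero by (\ref{pair}), which again contradicts (\ref{limit}).

This proves the claim. Fix a large $L$, and move the endpoint phases slightly out of their intervals, keeping $\alpha_{j'}=\alpha_j$. By Lemma \ref{l2} the solution stays regular and bounded, and it has the required pattern.
\end{proof}

The first values of the counts are given in Table \ref{tab2}. For Eq.~(\ref{nnls}), inadmissible patterns first appear with six solitons. There are two of them, in which the right moving solitons are (AA, DA, AD) or (AA, AD, DA) in order of decreasing speed.

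\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Symmetry broken, $n_+=n_-=N$} & \multicolumn{2}{c|}{Symmetry preserving}\\
\hline
$N$ & Some positions & All positions & Some positions & All positions\\
\hline
1 & 16 & 16 & 4 & 4\\
2 & 256 & 254 & 16 & 16\\
3 & 4096 & 3716 & 64 & 62\\
4 & 65536 & 50126 & 256 & 232\\
\hline
\end{tabular}
\caption{Numbers of $2N$ soliton patterns that can be regular for some positions and for all positions.}
\label{tab2}
\end{table}

\section{Conclusions}

We have determined exactly the phases for which the $n$ dark and antidark soliton solutions of the NNLS system are bounded uniformly in the positions. They form a convex set, cut out by the inequalities $T_J>0$ over the alternating sets $J$, and all of these inequalities are needed. For well separated collisions, only the binary inequalities matter.

We have also proved that all $2^{2N}\times2^{2N}$ patterns suggested in \cite{VSRL} occur for globally smooth solutions, and that all $2^{2N}$ symmetric patterns occur for the NNLS equation itself. In both cases only an exponentially small fraction of the patterns can be regular for all positions. These are the patterns in which all overtaken mixed solitons have the same polarity.

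Up to a shift of its arguments and an exponential factor, $\Theta$ is also the tau function of the Korteweg--de Vries multisoliton with wave numbers $\nu_j$. The description of its zeros in Sec.~5 therefore applies to the complex multisolitons of \cite{CF} as well.

Two questions remain open. Condition (b) of Theorem \ref{t1} is sufficient for regularity at all symmetric positions, but we have shown it to be necessary for a uniform bound only when displacements that break the symmetry are allowed. We have also not studied perturbations that leave the multisoliton family.

\end{document}
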